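\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\seck}[1]{\mathscr{S}_{\pi_1(#1/k)}}
\newcommand{\laur}{k(\!(t)\!)}
\newcommand{\pow}{k[\![t]\!]}
\newcommand{\stacks}[1]{\cite[Tag #1]{stacks}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

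\title{Cuspidal sections and Laurent series points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlson and Corwin that, for a smooth
variety over a field $k$ of characteristic zero, all normal crossings
compactifications yield sets of cuspidal sections with the same closure. We
describe this closure directly in terms of the $\laur$-points of the variety.
The proof rests on Abhyankar's lemma and the valuative criterion of properness.
\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic curve $U$ over a number field $k$, Grothendieck's
\emph{section conjecture} \cite{Gro83} predicts that the sections of
$\pi_1(U) \to G_k$ have just two sources: the rational points of $U$, and the
rational points on its boundary. Sections of the second kind are called
\emph{cuspidal}. They can be defined in any dimension once a normal crossings
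compactification has been chosen (see \cite[\S 1.3]{Sti08} and
\cite[Definition 3.6]{CC26}). The main theorem of Carlson and Corwin
\cite[Theorem A]{CC26} says that this choice has no effect on the closure of the
set of cuspidal sections. In this paper, we reprove their theorem by giving a
formula for the closure in which no compactification appears.

Let $U$ be a smooth variety over a field $k$ of characteristic zero, and let
$\seck{U}$ be its space of sections. A normal crossings compactification $X$
determines a set $C_{U,X} \subset \seck{U}$ of cuspidal sections (Definition
\ref{defn:cusps}). On the other hand, every point $\gamma \in U(\laur)$
determines a section $s_\gamma \in \seck{U}$ (Definition \ref{defn:poles}). We
collect those for which $\gamma$ has a pole:
\[ P_U = \{ s_\gamma : \gamma \in U(\laur) \setminus U(\pow) \}. \]

\begin{thmABC}[{Theorem \ref{thm:main}}]
Every normal crossings compactification $X$ of $U$ satisfies
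\[ P_U \subset C_{U,X} \subset \overline{P_U}. \]
In particular, $\overline{C_{U,X}} = \overline{P_U}$ is the same for all $X$.
\end{thmABC}

The first inclusion is the valuative criterion. For the second, we observe that
a cuspidal section at a boundary point $y$ provides a $k$-form of each of the
Kummer covers $u_j^n = x_j$ around $y$. These covers are regular and have a
single geometric point above $y$. Any $k$-form of one therefore has a regular
\emph{rational} point above $y$, and a general arc through that point gives an
element of $P_U$ close to the given section.

The proof in \cite{CC26}, which is the only earlier one that we know, begins by
dominating two compactifications by a third, using resolution of singularities.
It determines the Galois action on the local fundamental group at $y$ by
logarithmic geometry, and identifies this group with the fundamental group of a
torus, a Weil restriction built from the branches of the boundary. Kummer theory
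and Hilbert's Theorem 90 show that the rational points of the torus are dense in
its group of sections, and a translate of this dense subgroup is then realized
by arcs; see \cite[Proposition 3.4 and Lemmas 3.9--3.11]{CC26}. Of these steps,
we retain only the use of arcs. The local computations become unnecessary
because regularity can be checked over the algebraic closure, so that we never
have to find out which $k$-form we are given. Resolution becomes unnecessary
because we deal with one compactification at a time.

\subsection{Notation and Conventions}
Throughout, $k$ is a field of characteristic zero, $k^s$ is an algebraic closure
and $G_k = \Gal(k^s/k)$. A superscript $s$ denotes base change to $k^s$, and all
morphisms and points are over $k$. \emph{Varieties} are separated, reduced,
geometrically connected and of finite type. We write
$X_{(y)} = \Spec \Oc_{X,y}^h$ for the Henselization of $X$ at a point $y$.

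A \emph{normal crossings compactification} of a smooth variety $U$ is an open
immersion into a smooth proper variety $X$ such that $X \setminus U$ is a
divisor which, in each strict Henselization of $X$, is cut out by the product of
part of a regular system of parameters. We do not assume that the crossings are
simple, so $G_k$ may permute the branches through a rational point.

\subsection{Acknowledgements}
The idea of combining arcs with the valuative criterion in this problem is taken
from the proof of \cite[Lemma 3.11]{CC26}. The sections $s_\gamma$ are a version
of those given by Deligne's tangential base points \cite[\S 15]{Del89}. Studying
a section through points on the covers to which it lifts is a technique of
Nakamura and Tamagawa; see \cite{Tam97} and \cite[Chapter 4]{Sti13}. Passing an
arc through a regular rational point is a standard way to prove the
Lang--Nishimura theorem \cite{Nis55}. Our argument is close in spirit to the
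extension of that theorem to tame stacks by Bresciani and Vistoli
\cite[Theorem 4.1]{BV22}, although we do not use their result.

\section{Background on the Space of Sections}

We recall the topology on the set of sections, and define the two subsets that
we will compare.

For a geometrically connected qcqs $k$-scheme $Z$, the sequence
\[ 1 \to \pi_1(Z^s) \to \pi_1(Z) \to G_k \to 1 \]
is exact \stacks{0BTX}. Its continuous sections, taken up to conjugation by
$\pi_1(Z^s)$, form a set $\seck{Z}$ which is independent of the basepoint and
functorial in $Z$. We give it the usual topology \cite[Chapter 4]{Sti13}: a
basis of neighborhoods of the class of a section $s$ consists of the sets
\[ \mathscr{U}_H = \{ \text{classes having a representative with image in } H \}, \]
where $H$ runs through the open subgroups of $\pi_1(Z)$ containing $s(G_k)$.

\begin{definition}[{\cite[Definition 3.6]{CC26}}]\label{defn:cusps}
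Let $X$ be a normal crossings compactification of a smooth variety $U$. For
$y \in (X \setminus U)(k)$, put $U_{(y)} = X_{(y)} \times_X U$; this scheme is
geometrically connected (see \S\ref{sec:kummer}). The \emph{cuspidal sections
relative to $X$} are the elements of
\[ C_{U,X} = \bigcup_{y \in (X \setminus U)(k)}
   \im \bigl( \seck{U_{(y)}} \to \seck{U} \bigr). \]
\end{definition}

Set $\eta = \Spec \laur$. By the Newton--Puiseux theorem, the fields
$L(\!(t^{1/n})\!)$, for $L \subset k^s$ finite over $k$ and $n \geq 1$, exhaust
an algebraic closure of $\laur$. Letting $G_k$ act on coefficients gives a
section $\sigma \in \seck{\eta}$.

\begin{definition}\label{defn:poles}
For a variety $U$ and a morphism $\gamma \colon \eta \to U$, we put
$s_\gamma = \gamma_*(\sigma)$. We let $P_U \subset \seck{U}$ be the set of all
$s_\gamma$ such that $\gamma$ does not extend to a morphism $\Spec \pow \to U$.
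\end{definition}

\section{Approximation of Cuspidal Sections}

\subsection{Preliminaries on Kummer Covers}\label{sec:kummer}
We use Abhyankar's lemma in the following classical form. No tameness condition
appears in it because the residue characteristic is zero.

\begin{proposition}[{\cite[Expos\'e XIII, Proposition 5.1 and Corollaire 5.3]{SGA1}}]
\label{prop:abhyankar}
Let $S$ be a strictly Henselian regular local ring of residue characteristic
zero, let $x_1, \ldots, x_d$ be a regular system of parameters, and let
$f = x_1 \cdots x_r$ with $r \leq d$. Then the group $I = \pi_1(\Spec S[1/f])$
is isomorphic to $\widehat{\mathbb{Z}}^r$. For $n \geq 1$, the connected finite
\'etale cover corresponding to $nI \subset I$ is $\Spec B_n[1/f]$, where
\[ B_n = S[u_1, \ldots, u_r]/(u_1^n - x_1, \ldots, u_r^n - x_r). \]
\end{proposition}

The ring $B_n$ is finite and free over $S$, hence of dimension $d$. It is local
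with the same residue field as $S$, and its maximal ideal is generated by the
$d$ elements $u_1, \ldots, u_r, x_{r+1}, \ldots, x_d$. Thus $B_n$ is regular.

Now let $X$ be a normal crossings compactification of a smooth variety $U$, and
let $y \in (X \setminus U)(k)$. Put $R = \Oc_{X,y}^h$ and choose an equation
$f \in R$ for the boundary, so that $U_{(y)} = \Spec R[1/f]$. As $R$ is
Henselian with residue field $k$, its strict Henselization is
$S = R \otimes_k k^s$. By the normal crossings condition, we have
$f = x_1 \cdots x_r$ for some regular system of parameters $x_1, \ldots, x_d$ of
$S$. So $U_{(y)}^s = \Spec S[1/f]$ is connected, and Proposition
\ref{prop:abhyankar} applies to it.

\begin{lemma}\label{lemma:arc}
Let $W \to U_{(y)}$ be a finite \'etale cover such that
$W^s \cong \Spec B_n[1/f]$ over $U_{(y)}^s$ for some $n \geq 1$. Then there is a
morphism $\eta \to W$ whose composite with $W \to U$ does not extend to a
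morphism $\Spec \pow \to U$.
\end{lemma}

\begin{proof}
Let $A$ be the integral closure of $R$ in $\Oc(W)$. Since $W$ is finite over
$\Spec R[1/f]$, we have $W = \Spec A[1/f]$. Integral closure commutes with
\'etale base change \stacks{03GE}, hence with the ind-\'etale base change
$R \to S$. So $A \otimes_k k^s$ is the integral closure of $S$ in $B_n[1/f]$. As
$B_n$ is normal and finite over $S$, this means that
\[ A \otimes_k k^s \cong B_n. \]
In particular, $A \to B_n$ is integral and faithfully flat. It follows that $A$
is local, and that it is Noetherian and regular, since these two properties
descend along faithfully flat maps \stacks{07NG}. The residue field $L$ of $A$
embeds in $k^s$, and $L \otimes_k k^s$ is local, being a quotient of $B_n$.
Hence $L = k$.

The completion of $A$ is therefore a power series ring
$k[\![z_1, \ldots, z_d]\!]$, in which $f \neq 0$. Since $k$ is infinite, the
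lowest-degree homogeneous part of $f$ is nonzero at some point
$(a_1, \ldots, a_d) \in k^d$. Substituting $z_j = a_j t$ gives a local
homomorphism $A \to \pow$ which does not kill $f$, and so a morphism
$\eta \to \Spec A[1/f] = W$. The composite $\eta \to X$ extends to
\[ \Spec \pow \to \Spec A \to \Spec R \to X, \]
which sends the closed point to $y \notin U$. There is no other extension,
because $X$ is separated.
\end{proof}

\subsection{Independence of the Compactification}

\begin{theorem}\label{thm:main}
Let $U$ be a smooth variety over a field $k$ of characteristic zero. Every
normal crossings compactification $X$ of $U$ satisfies
\[ P_U \subset C_{U,X} \subset \overline{P_U}. \]
In particular, $\overline{C_{U,X}} = \overline{P_U}$ is the same for all $X$.
\end{theorem}

\begin{proof}
Let $\gamma \in U(\laur) \setminus U(\pow)$. Since $X$ is proper, $\gamma$
extends to a morphism $\Spec \pow \to X$. The image $y \in X(k)$ of the closed
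point lies outside $U$, for otherwise this morphism would factor through $U$. As
$\pow$ is Henselian, the morphism factors through $X_{(y)}$. Thus $\gamma$
factors through $U_{(y)}$, and $s_\gamma \in C_{U,X}$.

For the second inclusion, let $y \in (X \setminus U)(k)$, write
$i \colon U_{(y)} \to U$ for the projection, and let $s$ be a section of
$\pi_1(U_{(y)}) \to G_k$. Given an open subgroup $H \subset \pi_1(U)$ containing
$i_*(s(G_k))$, we must show that $\mathscr{U}_H$ meets $P_U$.

By Proposition \ref{prop:abhyankar}, the group $I = \pi_1(U_{(y)}^s)$ is
isomorphic to $\widehat{\mathbb{Z}}^r$. Its open subgroup $I \cap i_*^{-1}(H)$
therefore contains $nI$ for some $n \geq 1$. Since $nI$ is open and
characteristic in $I$, the product
\[ H' = nI \cdot s(G_k) \]
is an open subgroup of $\pi_1(U_{(y)})$, and $i_*(H') \subset H$. Let
$W \to U_{(y)}$ be the pointed connected finite \'etale cover with
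$\pi_1(W) = H'$. The group $H'$ surjects onto $G_k$ and meets $I$ in $nI$, so
$W^s$ is the connected cover of $U_{(y)}^s$ corresponding to $nI$, namely
$\Spec B_n[1/f]$. Lemma \ref{lemma:arc} now gives a point
$\gamma \in U(\laur) \setminus U(\pow)$ that factors through $W$. The section
$s_\gamma \in P_U$ comes from $\seck{W}$, so it has a representative with image
in $i_*(H') \subset H$. That is, $s_\gamma \in \mathscr{U}_H$.
\end{proof}

\begin{remark}
The formula $C_U = \overline{P_U}$ for the common closure also shows that
$g_*(C_U) \subset C_V$ for every proper morphism $g \colon U \to V$ of smooth
varieties. Indeed, if $g \circ \gamma$ extends to $\Spec \pow$, then so does
$\gamma$, by the valuative criterion. Hence $g_*(P_U) \subset P_V$, and we may
pass to closures because $g_*$ is continuous.
\end{remark}

\end{document}
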